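\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Vn}{V^{\natural}}
\newcommand{\tV}{\widetilde V}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof: \,}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness of the moonshine vertex operator algebra]
{A short proof of the Dong--Griess--Lam uniqueness theorems for the
moonshine vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
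Let $V$ be a simple vertex operator algebra of central charge 24 with
$V_1=0$ and with $V_2$ isomorphic to the Griess algebra. Dong, Griess and
Lam showed that $V$ is the moonshine VOA $\Vn$ under either of two further
conditions:

(a) $V$ is $C_2$-cofinite and has no irreducible module other than itself;

(a$'$) $\dim V_n\leq\dim\Vn_n$ for all $n\geq3$.

\noindent We prove both theorems by comparing the correlation functions of
$V$ and $\Vn$. The comparison reduces to one matrix equation on the weight
three space, and this is settled by taking a trace. No codes, fusion rules,
simple current extensions or orbifolds of $V$ are used.
\end{abstract}

\maketitle

\section{Introduction}

Frenkel, Lepowsky and Meurman \cite{FLM} constructed the moonshine vertex
operator algebra $\Vn$ and conjectured that it is the only VOA $V$ with these
three properties:

(a) every irreducible ordinary $V$-module is isomorphic to $V$, and $V$ is
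one;

(b) $V$ has central charge 24;

(c) $V_1=0$.

\noindent The space $\Vn_2$ with the product $a_1b$ is the Griess algebra. The
purpose of this paper is to give a short proof of the two theorems of Dong,
Griess and Lam \cite{DGL}, which recognize $\Vn$ from this algebra.

\begin{thmm}\label{mt1}
A $C_2$-cofinite vertex operator algebra $V$ which satisfies {\rm(a)--(c)},
and for which $V_2$ is isomorphic to the Griess algebra, is isomorphic to
$\Vn$.
\end{thmm}

\begin{thmm}\label{mt2}
A simple vertex operator algebra $V$ which satisfies {\rm(b)} and {\rm(c)},
and for which $V_2$ is isomorphic to the Griess algebra and
$\dim V_n\leq\dim\Vn_n$ for $n\geq3$, is isomorphic to $\Vn$.
\end{thmm}

We first recall the earlier approaches. The proof in \cite{DGL} begins with
an asymptotic estimate of characters, which shows that $V$ contains 48
commuting copies of the simple Virasoro VOA $L(\frac12,0)$. It then
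determines the irreducible modules and fusion rules of a code VOA of length
48, and concludes by the uniqueness of simple current extensions.

Later work passes through the Leech lattice VOA. Lam and Yamauchi \cite{LY}
proved the conjecture for framed VOAs, using their structure theory of such
VOAs, a $\Z_2$-orbifold, and the Dong--Mason characterization of the Leech
lattice VOA. Abe, Lam and Yamada \cite[Theorem A.1]{ALY} showed by cyclic
orbifold theory that, for strongly rational $V$, two commuting copies of
$L(\frac12,0)$ suffice. A recent preprint of Dong, Jiang, Jing and Ren
\cite{DJJR} produces two such copies by a computer-assisted argument, and so
obtains Theorem \ref{mt1} with no hypothesis on $V_2$. These three results
concern holomorphic VOAs, whereas Theorem \ref{mt2} assumes nothing about the
modules of $V$. We use none of them.

Our strategy is to compare $V$ with $\Vn$ directly, in three steps.

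(1) The Griess algebra determines the correlation functions of at most four
vectors of weight two. This identifies $V_n$ with $\Vn_n$ for $n\leq4$.

(2) For $a\in V_2$ the operator $a_1$ now acts on $V_3$ in two ways. Let
$D_a$ be the difference. If $\omega=\omega_1+\cdots+\omega_{48}$ is a Virasoro
frame of $\Vn$, then two Virasoro relations give
$\tr D_{\omega_i}\geq2\rank D_{\omega_i}$. The $D_{\omega_i}$ add up to
$D_\omega=0$, so they all vanish. It follows that all products $a_kv$ with
$a\in V_2$, $v\in V_3$ and $k\geq0$ are the same in the two VOAs.

(3) These products determine all correlation functions of weight two vectors,
by an induction on their number.

Step (2) is the main new point. The proof of Theorem \ref{mt2} needs no
representation theory of $V$ or of its subalgebras, and we never have to show
that the $\omega_i$ generate simple subalgebras of $V$. What we need about
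$\Vn$ is listed in Theorem \ref{facts}. It includes the decomposition of
$\Vn_2$, $\Vn_3$ and $\Vn_4$ under the Monster, which is not used in
\cite{DGL}. Modules enter only when Zhu's theorem is applied to obtain the
dimension bound in Theorem \ref{mt1}.

Several ingredients come from earlier work. The preliminary Lemmas
\ref{form}, \ref{oz} and \ref{char} follow \cite{DGL}; we include proofs.
That the first invariant beyond the Griess algebra is an alternating
five-linear form was observed by Matsuo \cite{Ma}, and the degree count in
Lemma \ref{five} also appears in \cite[Section 4]{DJJR}. Spanning results
related to Lemma \ref{span} are obtained by other methods in \cite{Mi2} and
\cite[Proposition 4.3]{DJJR}. Jiang, Lam and Yamauchi \cite{JLY} recover a
simple VOA from its weight two algebra when it is generated by Ising vectors
of $\sigma$-type, a class which does not include $\Vn$.

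\section{Notations}

All vector spaces are over $\C$.

\medskip

$Y(u,z)=\sum_{m}u_mz^{-m-1}$: the vertex operator of $u$;

$\vac$, $\omega$: the vacuum and the conformal vector, with
$L(m)=\omega_{m+1}$;

OZ type: $V_n=0$ for $n<0$, $V_0=\C\vac$ and $V_1=0$;

$\ch V=\sum_n(\dim V_n)q^{n-1}$: the character, in central charge 24;

$J=j-744=q^{-1}+196884q+\cdots$;

$L(c,h)$: the irreducible Virasoro module of central charge $c$ and highest
weight $h$;

$\M$: the Monster;

$\chi_1,\dots,\chi_4$: the irreducible $\M$-modules of dimensions $1$,
$196883$, $21296876$, $842609326$;

$\lan u^1,\dots,u^n\ran$, $\Delta_n$, monomials: see Section 4.

\section{Invariant forms and modules}

We use weak, admissible (that is, $\Z_{\geq0}$-graded) and ordinary modules
in the usual sense \cite{DLM}. A VOA is rational if its admissible modules
are completely reducible. Recall the identities
$[L(-1),u_m]=(L(-1)u)_m=-mu_{m-1}$ and
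\begin{align}
[u_m,v_n]&=\sum_{j\geq0}\binom mj(u_jv)_{m+n-j},\label{comm}\\
v_mu&=\sum_{j\geq0}\frac{(-1)^{m+j+1}}{j!}L(-1)^ju_{m+j}v.\label{skew}
\end{align}

\begin{thm}[\cite{Li}]\label{li}
Let $V$ be a VOA.

{\rm(a)} If $w$ lies in a weak module $M$ and $L(-1)w=0$, then
$u\mapsto u_{-1}w$ is a module homomorphism $V\to M$.

{\rm(b)} If $V$ is of OZ type, it has a unique invariant bilinear form with
$(\vac,\vac)=1$. The form is symmetric, distinct weight spaces are orthogonal,
and
\begin{equation}\label{adj}
(a_mu,v)=(u,a_{2-m}v)\qquad(a\in V_2,\ u,v\in V).
\end{equation}
\end{thm}

If $V$ is of OZ type, then $V_2$ is a commutative algebra under $ab=a_1b$,
with identity $\omega/2$. For $a,b,c\in V_2$ we have $(ab,c)=(b,ac)$ and
\begin{equation}\label{ope}
a_1b=ab,\qquad a_2b=0,\qquad a_3b=(a,b)\vac,\qquad a_kb=0\quad(k\geq4).
\end{equation}

The next theorem is needed only for Lemma \ref{char}.

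\begin{thm}\label{c2}
Let $V=\bigoplus_{n\geq0}V_n$ be a $C_2$-cofinite VOA with $V_0=\C\vac$.

{\rm(a)} An admissible module generated by one homogeneous vector has finite
dimensional homogeneous subspaces.

{\rm(b)} If $V$ is rational and is its only irreducible module, then its
character, with $q=e^{2\pi i\tau}$, is holomorphic on the upper half plane
and spans a module for $SL_2(\Z)$.
\end{thm}

Part (a) follows from the spanning set of \cite{Bu}, \cite[Lemma 2.4]{Mi1}:
the module generated by $w$ is spanned by the vectors
$u^1_{m_1}\cdots u^k_{m_k}w$ with $m_1<\cdots<m_k$ and with the $u^i$ in a
fixed finite set of homogeneous vectors. Part (b) is Zhu's theorem \cite{Z},
in the form given in \cite{DLM}.

\section{Correlation functions}

Let $V$ be of OZ type. For homogeneous $u^1,\dots,u^n\in V$ put
$$\lan u^1,\dots,u^n\ran(z_1,\dots,z_n)
=\bigl(\vac,Y(u^1,z_1)\cdots Y(u^n,z_n)\vac\bigr).$$

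\begin{prop}\label{cor}
{\rm(a)} This series is the expansion in $|z_1|>\cdots>|z_n|$ of a rational
function with poles only along the hyperplanes $z_i=z_j$. The function is
unchanged when the pairs $(u^i,z_i)$ are permuted.

{\rm(b)} Its Laurent expansion in $z_1$ about $z_2$ is
$$\sum_{k\in\Z}\lan u^1_ku^2,u^3,\dots,u^n\ran(z_2,\dots,z_n)\,
(z_1-z_2)^{-k-1}.$$

{\rm(c)} It is homogeneous of degree $-\sum_i\wt u^i$. If $\wt u^1>0$, it
vanishes at $z_1=\infty$.
\end{prop}

\pf Parts (a) and (b) are the standard rationality, commutativity and
associativity properties; see \cite[Section 3.5]{FHL} or
\cite[Section 4.5]{FB}. Homogeneity follows from the grading. Finally, for
homogeneous $w$ the series $(\vac,Y(u^1,z_1)w)$ is a multiple of
$z_1^{-\wt u^1-\wt w}$, and $\wt w\geq0$. \qed

\medskip

For the rest of this section $\tV$ is a second VOA of OZ type, and we suppose
that $V_2$ and $\tV_2$ are identified with one space $B$, with the same
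product and the same form. For $a\in B$ we write $a_m$ for its modes on $V$
and $\tilde a_m$ for its modes on $\tV$. For $a^1,\dots,a^n\in B$ let
$$\Delta_n(a^1,\dots,a^n)=\lan a^1,\dots,a^n\ran_V-\lan a^1,\dots,a^n\ran_{\tV}.$$
We write $\Delta_n=0$ if this function is zero for all choices of the $a^i$.
Clearly $\Delta_0=0$.

\begin{lem}\label{five}
{\rm(a)} If $\Delta_m=0$ for all $m<n$, then $\Delta_n$ has at most a simple
pole along each hyperplane $z_i=z_j$.

{\rm(b)} $\Delta_n=0$ for $n\leq4$.

{\rm(c)} There is an alternating five-linear form $\delta$ on $B$ such that
$$\Delta_5(a^1,\dots,a^5)=\delta(a^1,\dots,a^5)\prod_{i<j}(z_i-z_j)^{-1}.$$
\end{lem}

\pf By Proposition \ref{cor}(b) and (\ref{ope}), the coefficients of
$(z_1-z_2)^{-k-1}$ in $\Delta_n$ with $k\geq1$ are multiples of values of
$\Delta_{n-1}$ and $\Delta_{n-2}$. By symmetry this proves (a).

Under the hypothesis of (a), $\Delta_n\prod_{i<j}(z_i-z_j)$ is a homogeneous
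polynomial of degree $\binom n2-2n=n(n-5)/2$. For $1\leq n\leq4$ the degree is
negative, so (b) follows by induction. For $n=5$ the polynomial is a constant
$\delta(a^1,\dots,a^5)$. It is alternating because $\Delta_5$ is symmetric in
the pairs $(a^i,z_i)$ and $\prod_{i<j}(z_i-z_j)$ is alternating. \qed

\medskip

A \emph{monomial of length $k$} in $V$ is a vector
$a^1_{m_1}\cdots a^k_{m_k}\vac$ with all $a^i\in B$. The \emph{corresponding
monomial} in $\tV$ is $\tilde a^1_{m_1}\cdots\tilde a^k_{m_k}\vac$.

\begin{lem}\label{transfer}
Let $k$ be a positive integer or $\infty$, and suppose that $\Delta_m=0$ for
all $m\leq2k$. Suppose that $\tV_n$ is spanned by monomials of length at most
$k$ and that its form is nondegenerate. Let $U_n$ be the span of the monomials
of length at most $k$ in $V_n$. Then sending monomials to corresponding
monomials defines a linear surjection $U_n\to\tV_n$ which preserves the
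forms. If $\dim V_n\leq\dim\tV_n$, then $U_n=V_n$ and the map is bijective.
\end{lem}

\pf By (\ref{adj}), the inner product of monomials of lengths $i$ and $j$ is
a coefficient of a correlation function of $i+j$ vectors of $B$. So for
$i,j\leq k$ it is the same in $V$ and $\tV$. If a combination of such
monomials is zero in $V_n$, the corresponding combination is therefore
orthogonal to $\tV_n$, and hence is zero. Thus the map is well defined. The
other assertions are now clear. \qed

\section{The moonshine vertex operator algebra $\Vn$}

From now on $B=\Vn_2$. We use the following known facts. Part (a) is from
\cite{FLM}, part (b) from \cite[Section 9]{Bo}, and part (c) from \cite{DMZ}.

\begin{thm}\label{facts}
{\rm(a)} $\Vn$ is of OZ type, has central charge $24$ and character $J$, and
is generated by $B$. It has a real form on which the invariant form is
positive definite. The group $\M$ acts on $\Vn$ by automorphisms. The algebra
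$B$ is not associative.

{\rm(b)} As $\M$-modules,
$$\Vn_2=\chi_1+\chi_2,\qquad\Vn_3=\chi_1+\chi_2+\chi_3,\qquad
\Vn_4=2\chi_1+2\chi_2+\chi_3+\chi_4.$$

{\rm(c)} $\Vn$ has a subalgebra $T\cong L(\frac12,0)^{\otimes48}$ such that
the conformal vectors $\omega_1,\dots,\omega_{48}$ of the factors lie in $B$
and add up to $\omega$. Under the Virasoro algebra of each $\omega_i$, the
space $\Vn$ is a direct sum of modules $L(\frac12,h)$ with
$h\in\{0,\frac12,\frac1{16}\}$.
\end{thm}

By (b), the only $\M$-submodules of $B$ which contain $\omega$ are $\C\omega$
and $B$.

\begin{lem}\label{form}
A bilinear form $\beta$ on $B$ with $\beta(ab,c)=\beta(b,ac)$ for all $a,b,c$
is a multiple of $(\cdot,\cdot)$.
\end{lem}

\pf Let $\Gamma$ be the space of linear maps $f:B\to B$ with $f(ab)=af(b)$ for
all $a,b$. Writing $\beta(b,c)=(f(b),c)$, we find that $f\in\Gamma$. Each
$f\in\Gamma$ is multiplication by $f(\omega/2)$, and the vectors $f(\omega/2)$
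form an $\M$-submodule containing $\omega$. If this submodule were $B$, all
multiplications would commute and $B$ would be associative. So it is
$\C\omega$, and $\Gamma$ consists of scalars. \qed

\begin{lem}\label{span}
$\Vn_3$ is spanned by the vectors $a_0b$ with $a,b\in B$. For $n\leq4$ the
space $\Vn_n$ is spanned by monomials of length at most two.
\end{lem}

\pf Let $P_n$ be the space of primary vectors of weight $n$, that is, the
common kernel of $L(1)$ and $L(2)$ in $\Vn_n$. By positivity, $\Vn$ is a
direct sum of modules $L(24,h)$. By the Kac determinant formula \cite{KR},
those with $h>0$ are Verma modules, whose first three levels have dimensions
$1,1,2$. The first five levels of $L(24,0)$ have dimensions $1,0,1,1,2$. Hence
$$\Vn_2=\chi_1+P_2,\qquad\Vn_3=\chi_1+P_2+P_3,\qquad
\Vn_4=2\chi_1+2P_2+P_3+P_4$$
as $\M$-modules. So $P_3=\chi_3$ and $P_4=\chi_4$ are irreducible. Also
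$$\Vn_3=L(-1)B\oplus P_3,\qquad
\Vn_4=\bigl(L(-1)\Vn_3+L(-2)B\bigr)\oplus P_4.$$

The span of the $a_0b$ is an $\M$-submodule containing $\omega_0B=L(-1)B$, so
it is either $\Vn_3$ or $L(-1)B$. In the second case (\ref{comm}) and
(\ref{ope}) show that the modes of $B$ and the identity span a Lie algebra.
Since $B$ generates $\Vn$, the PBW theorem then shows that $\Vn$ is spanned by
monomials with all $m_i\leq-1$. Each such mode raises the weight by at least
two, so $\Vn_3=L(-1)B$, contrary to $P_3\neq0$. This proves the first
assertion.

Only $n=4$ remains. The span $Q$ of the monomials of length at most two is
stable under $\M$ and $L(-1)$, and contains $\Vn_3$ and $L(-2)B$. So it is
enough to show that $Q\cap P_4\neq0$. The space $T_4$ is spanned by the
vectors $(\omega_i)_{-1}\omega_j$ and $(\omega_i)_{-3}\vac$, so $T_4\subset Q$.
As
$$\dim T_4\geq\binom{48}2>96=\dim T_3+\dim T_2,$$
some nonzero vector of $T_4$ is killed by $L(1)$ and $L(2)$. \qed

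\section{Proof of the main theorems}

In both theorems $V$ is simple; in Theorem \ref{mt1} this is part of (a). We
first show that in both cases $V$ is of OZ type and satisfies the dimension
bound.

\begin{lem}\label{oz}
A simple VOA $V$ with $V_1=0$ is of OZ type.
\end{lem}

\pf Suppose that the lowest weight $n$ of $V$ is negative, and let
$0\neq v\in V_n$. Since $L(1)v=0$,
$$L(1)^kL(-1)^kv=k!\,(2n)(2n+1)\cdots(2n+k-1)\,v.$$
For $k=1-n$ the right side is nonzero, although $L(-1)^kv\in V_1=0$. So there
are no negative weights.

If $v\in V_0$, then $L(-1)v=0$. By Theorem \ref{li}(a) and Schur's lemma, the
map $u\mapsto u_{-1}v$ is a scalar. It sends $\vac$ to $v$, so $v\in\C\vac$.
\qed

\begin{lem}\label{char}
Under the hypotheses of Theorem \ref{mt1}, $\ch V=J$.
\end{lem}

\pf We first show that $V$ is rational. By Theorem \ref{c2}(a), every
admissible module $M$ is the direct sum of the generalized eigenspaces
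$M_{[\lambda]}$ of $L(0)$, and these are graded subspaces. The difference of
$L(0)$ and the degree operator commutes with all modes. If $M$ is irreducible
this difference is a scalar, so $M$ is ordinary and $M\cong V$.

Now let $M$ be arbitrary, and let $0\neq w\in M_{[\lambda]}$ be homogeneous.
The submodule generated by $w$ has an irreducible graded quotient. This
quotient is $V$, and $w$ has nonzero image in it, so $V_\lambda\neq0$. We
conclude that $M_{[1]}=0$, and also that $M_{[0]}\neq0$ whenever $M\neq0$. In
particular $L(-1)M_{[0]}=0$. By Theorem \ref{li}(a), the submodule $N$
generated by $M_{[0]}$ is a sum of copies of $V$. Since $(M/N)_{[0]}=0$, we
have $M=N$. So $V$ is rational.

By Theorem \ref{c2}(b), $SL_2(\Z)$ acts on $\C\ch V$ by a linear character.
The element $\tau\mapsto\tau+1$ acts trivially, and its conjugates generate
the group. Thus $\ch V-J$ is invariant, holomorphic, and zero at the cusp.
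Hence it is zero. \qed

\medskip

From here through Theorem \ref{all} we assume only that \emph{$V$ is of OZ
type and central charge $24$, that $V_2=B$ as algebras, and that
$\dim V_n\leq\dim\Vn_n$ for $n=3,4$.}

The conformal vectors of $V$ and $\Vn$ coincide, each being twice the identity
of $B$. In both VOAs $(\omega,\omega)=12$, so the two forms on $B$ coincide by
Lemma \ref{form}. Thus Section 4 applies with $\tV=\Vn$.

By Lemmas \ref{five}(b) and \ref{span}, we may use Lemma \ref{transfer} with
$k=2$ to \emph{identify $V_n$ with $\Vn_n$ for $n\leq4$.} These spaces now
carry one nondegenerate form, and corresponding monomials of length at most
two in them are equal. For $a\in B$ we have
\begin{equation}\label{low}
a_m=\tilde a_m:V_r\to V_s\qquad
\text{if }r,s\leq4\text{ and }\min(r,s)\leq2,
\end{equation}
where $s=r+1-m$. Indeed, for $r\leq2$ this holds by construction, and for
$s\leq2$ it follows by taking adjoints. The two operators $L(-1)$ agree in
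weights at most three, since $[L(-1),a_m]=-ma_{m-1}$ determines their action
on monomials.

By (\ref{low}), the only nonnegative modes of $a\in B$ which can act
differently on $V_3$ are $a_0$ and $a_1$. Put
$$S_a=a_0-\tilde a_0:V_3\to V_4,\qquad D_a=a_1-\tilde a_1:V_3\to V_3.$$

\begin{lem}\label{third}
$3S_a=L(-1)D_a$ for all $a\in B$.
\end{lem}

\pf By Lemma \ref{span} it suffices to check this on $v=b_0c$ with $b,c\in B$.
Put
$$\varepsilon(a,b,c)=S_av=a_0b_0c-\tilde a_0\tilde b_0c\in V_4.$$
Let $x,y\in B$, and let $x_ly_m\vac$ have weight four. By (\ref{adj}) and
Lemma \ref{five}(c), its inner product with $\varepsilon(a,b,c)$ is
$\delta(y,x,a,b,c)$ times a number which depends only on $l$ and $m$. By Lemma
\ref{five}(b), shorter monomials are orthogonal to $\varepsilon(a,b,c)$. Hence
$\varepsilon$ is alternating.

Now expand $v_0a$ by (\ref{skew}). Since $v_0=[b_0,c_0]$, $V_1=0$ and
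$L(-1)V_0=0$, we get
$$a_0b_0c+b_0c_0a-c_0b_0a=L(-1)a_1v-\tfrac12L(-1)^2a_2v.$$
Subtract the same identity in $\Vn$. The left side becomes
$3\varepsilon(a,b,c)$. The right side becomes $L(-1)D_av$, because
$a_2v=\tilde a_2v$. \qed

\begin{lem}\label{trace}
Let $e=g\omega_i$, where $g\in\M$ and $1\leq i\leq48$. Then $\tr D_e$ is real
and $\tr D_e\geq2\rank D_e$.
\end{lem}

\pf In both VOAs $e_1e=2e$, and so $e_0e=L(-1)e$ by (\ref{skew}). Thus the
relations
\begin{equation}\label{vir}
[e_2,e_1]=e_2,\qquad[e_2,L(-1)]=2e_1,\qquad[e_2,e_0]=2e_1
\end{equation}
hold for the $e_m$, and also for the $\tilde e_m$. Let $X$ and $E$ be the
restrictions of $e_1$ and $\tilde e_1$ to $V_3$, and write $D=D_e=X-E$ and
$S=S_e$. The operators $X$, $E$ and $D$ are self-adjoint for the bilinear
form.

On $V_3$, the first relation reads $e_2X=(e_1+1)e_2$ in $V$ and
$\tilde e_2E=(\tilde e_1+1)\tilde e_2$ in $\Vn$. By (\ref{low}), subtraction
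gives
\begin{equation}\label{hw}
e_2D=\tilde e_2D=0.
\end{equation}
Lemma \ref{third}, the second relation and (\ref{hw}) then give
$$e_2S=\tfrac23XD,\qquad\tilde e_2S=\tfrac23ED.$$
The adjoint of $S$ is $S^*=e_2-\tilde e_2:V_4\to V_3$, so the adjoint of the
last equation is $S^*\tilde e_0=\frac23DE$. By (\ref{low}) we have
$e_0e_2=\tilde e_0\tilde e_2$ on $V_3$. So the third relation gives
$$2D=e_2e_0-\tilde e_2\tilde e_0=e_2S+S^*\tilde e_0=\tfrac23(XD+DE).$$
That is,
\begin{equation}\label{syl}
XD=D(3-E).
\end{equation}

Let $I$ be the image of $D$, and let $r=\dim I$. By (\ref{syl}), $I$ is stable
under $X$, and hence under $E=X-D$. Put $t=\tr(E|_I)$. We have
$\ker D=I^\perp$, and the form makes $V_3/\ker D$ the dual of $I$. Since $E$ is
self-adjoint, it acts on $V_3/\ker D$ with trace $t$. By (\ref{syl}), the
isomorphism $V_3/\ker D\to I$ induced by $D$ carries $3-E$ to $X$. Therefore
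$\tr(X|_I)=3r-t$, and
$$\tr D=\tr(D|_I)=3r-2t.$$

Finally, $\tilde e_2I=0$ by (\ref{hw}), and $\tilde e_3I\subset\Vn_1=0$. So an
eigenvector of $E$ in $I$ is a highest weight vector for the Virasoro algebra
of $e$ acting on $\Vn$. By Theorem \ref{facts}(c) its eigenvalue is $0$,
$\frac12$ or $\frac1{16}$. Hence $t$ is real and $t\leq r/2$, which gives
$\tr D\geq2r$. \qed

\begin{prop}\label{same}
For $a\in B$, $v\in V_3$ and $k\geq0$ we have $a_kv=\tilde a_kv$.
\end{prop}

\pf In both VOAs $\omega_1=L(0)$, where here $\omega_1$ denotes the mode of
$\omega$, so $D_\omega=0$. Thus $\sum_i\tr D_{g\omega_i}=0$ for each $g\in\M$,
and Lemma \ref{trace} forces every $D_{g\omega_i}$ to vanish. The vectors
$g\omega_i$ span an $\M$-submodule which properly contains $\C\omega$, so they
span $B$. Hence $D_a=0$ for all $a\in B$, and then $S_a=0$ by Lemma
\ref{third}. This settles $k=0,1$. For $k\geq2$ use (\ref{low}). \qed

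\begin{thm}\label{all}
Let $U$ be the subalgebra of $V$ generated by $V_2$. The identity map of $B$
extends to a surjective homomorphism $U\to\Vn$.
\end{thm}

\pf We show by induction that $\Delta_n=0$ for all $n$. Let $n\geq5$, and
assume that $\Delta_m=0$ for $m<n$. By Lemma \ref{five}(a), the pole of
$\Delta_n(a^1,\dots,a^n)$ along $z_1=z_2$ is at most simple. Its residue is
$$R(z_2,\dots,z_n)=\lan v,a^3,\dots,a^n\ran_V-\lan v,a^3,\dots,a^n\ran_{\Vn},
\qquad v=a^1_0a^2\in V_3.$$
Expand $R$ in $z_3$ about $z_2$. For $k\geq0$ the coefficient of
$(z_3-z_2)^{-k-1}$ is
\begin{equation}\label{coef}
\lan a^3_kv,a^4,\dots,a^n\ran_V-\lan\tilde a^3_kv,a^4,\dots,a^n\ran_{\Vn}.
\end{equation}
The vectors $a^3_kv$ and $\tilde a^3_kv$ have weight at most four. By
Proposition \ref{same}, they are the same combination of corresponding
monomials of length at most two. For $x,y\in B$, two applications of
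Proposition \ref{cor}(b) show that $\lan x_ly_m\vac,a^4,\dots,a^n\ran$ is an
iterated Laurent coefficient of
$$\lan x,y,\vac,a^4,\dots,a^n\ran=\lan x,y,a^4,\dots,a^n\ran,$$
which involves only $n-1$ vectors of $B$. Shorter monomials involve fewer. So
(\ref{coef}) vanishes by the induction hypothesis.

Thus $R$ has no pole along $z_2=z_3$, and likewise none along $z_2=z_j$ for
$j>3$. It is therefore a polynomial in $z_2$. It vanishes at $z_2=\infty$ by
Proposition \ref{cor}(c), so $R=0$. By symmetry $\Delta_n$ has no poles at
all. Being homogeneous of negative degree, it is zero.

Now Lemma \ref{transfer} with $k=\infty$ gives a graded linear surjection
$\varphi:U\to\Vn$ with $\varphi(\vac)=\vac$ and $\varphi a_m=\tilde a_m\varphi$
for $a\in B$. In particular $\varphi$ is the identity on $B$ and fixes
$\omega$. By the Jacobi identity, the vectors $u\in U$ such that
$\varphi Y(u,z)=Y(\varphi u,z)\varphi$ form a subalgebra. It contains $B$, so
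it is $U$. \qed

\bigskip

\noindent{\bf Proof of Theorems \ref{mt1} and \ref{mt2}:} By Lemma \ref{oz},
$V$ is of OZ type. We have $\dim V_n\leq\dim\Vn_n$ for all $n$, by Lemma
\ref{char} in the case of Theorem \ref{mt1} and by hypothesis in the case of
Theorem \ref{mt2}. So Theorem \ref{all} applies, and
$$\dim\Vn_n\leq\dim U_n\leq\dim V_n\leq\dim\Vn_n$$
for all $n$. Hence $U=V$, and the homomorphism $V\to\Vn$ is bijective. \qed

\bigskip

The dimension bound in weights above four was used only in this last step.
This gives a further characterization.

\begin{cor}
Let $V$ be a simple VOA which satisfies {\rm(b)} and {\rm(c)} and is generated
by $V_2$. If $V_2$ is isomorphic to the Griess algebra and
$\dim V_n\leq\dim\Vn_n$ for $n=3,4$, then $V\cong\Vn$.
\end{cor}

\pf Lemma \ref{oz} and Theorem \ref{all} give a surjective homomorphism
$V\to\Vn$. It is injective because $V$ is simple. \qed

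\end{document}
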